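# First Fit and Best Fit with random item sizes, or "how only symmetry can prevent waste"

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the two classical greedy rules for on-line bin packing leave a sublinear amount of unused space. Item sizes are independent, with a continuous density that is either positive on $(0,1)$ and finite at $0$, or supported and positive on a closed interval avoiding $0$. For both First Fit and Best Fit, the expected waste after $n$ items is $o(n)$ if the density is symmetric about $1/2$, and of order $n$ otherwise.

**MSC:** 68W40; 60C05; 90C27

**Keywords:** Bin packing, First Fit, Best Fit, Average-case analysis, Linear waste

**Contents.** 1. Introduction. 2. Gaps seen from a random time. 3. Sublinear waste. 4. Linear waste. 5. Illustrations. 6. Proofs of Propositions 2.1, 2.2 and 2.3.

## 1 Introduction

In on-line bin packing, items with sizes in $(0,1]$ arrive one by one and must be placed at once in bins of capacity one. *First Fit* uses the oldest bin with enough room, and *Best Fit* the fullest one. In the worst case both need $17/10$ times the optimal number of bins, asymptotically [9]. On random inputs they can do far better.

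Call *waste* the total unused space in the opened bins. For $n$ independent sizes uniform on $(0,1)$, Bentley et al. [3] proved that the expected waste of First Fit is $o(n)$. Its order is now known to be $n^{2/3}$ for First Fit [17, 6] and $\sqrt n\,\log^{3/4}n$ for Best Fit [17, 12]. These proofs pair an item of size $x$ with one of size close to $1-x$, and so depend on the symmetry of the uniform law.

Symmetry is not needed for a good packing to exist. The laws that admit a packing with sublinear waste were characterized by Rhee [15] and, in the discrete case, by Courcoubetis and Weber [8]. They include all non-increasing densities (see [13, 7]), and for all of them sublinear waste can be achieved on-line [16]. The problem we address is to decide for which laws it is achieved by First Fit and Best Fit themselves.

Earlier work on this problem concerns uniform laws (see the survey [4]). Simulations going back to 1983 [2] pointed to linear waste for sizes uniform on $(0,u]$ with $u<1$. For the uniform law $U\{j,k\}$ on $\{1/k,\dots,j/k\}$, Coffman, Johnson, Shor and Weber [5] gave computer-assisted proofs that Best Fit has linear waste on $U\{8,11\}$ and $U\{9,12\}$. On $U\{k-2,k\}$, by contrast, both rules have bounded expected waste [11, 1]. The published result closest to ours is due to Kenyon and Mitzenmacher [10]: Best Fit has linear waste on the uniform law on $(0,u]$ when $0.66\le u<2/3$, and on its discrete analogues.

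Here we solve the problem, for both rules, in two classes of densities of arbitrary shape. In these classes symmetry about $1/2$ is necessary as well as sufficient. To our knowledge, neither rule had been shown to have linear waste for any density that is positive on $(0,1)$ and admits a packing with sublinear waste.

### 1.1 Model, notation and presentation of main results

The sizes $X_1,X_2,\dots$ are independent, with law $\mu$ and density $f$. We always assume one of the following.

* **(H1)** $f$ is continuous on $[0,1)$ and positive on $(0,1)$.
* **(H2)** For some $0<\alpha<\beta\le1$, $f$ is continuous and positive on $[\alpha,\beta]$ and vanishes elsewhere.

We call $f$ *symmetric* if $f(x)=f(1-x)$ almost everywhere. An item is *small* if its size is below $1/2$ and *large* otherwise. Set $f^*=\sup_{[0,1/2]}f$ and $f_*=\inf_{[0,1/2]}f$.

Bins are numbered $1,2,\dots$ and are initially empty. The *gap* of a bin is one minus its content. Time $t$ refers to the situation after $t$ items. At each time the bins are ordered:

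* by number, for First Fit;
* by increasing gap, with ties broken by number, for Best Fit.

For $x\in(0,1]$, let $i_t(x)$ be the first bin in this order whose gap is at least $x$, and let $r_t(x)$ be its gap. Item $X_{t+1}$ goes to bin $i_t(X_{t+1})$ and leaves there the gap
$$Y_{t+1}=r_t(X_{t+1})-X_{t+1}.$$
If $B_n$ is the number of opened bins, the waste is $W_n=B_n-(X_1+\dots+X_n)$.

Our results, valid for both rules, are the following.

**(i)** If $f$ is symmetric, then $\mathbb EW_n/n\to0$ (Theorem 3.1).

**(ii)** If $f$ is not symmetric, then $\liminf\mathbb EW_n/n>0$ (Theorem 4.1).

**(iii)** Among the non-increasing densities satisfying (H1), the uniform density is the only one for which either rule is asymptotically optimal (Corollary 5.1).

Assertion (i) is essentially known from the matching arguments of Shor [17], and we include a short proof. The main result is (ii). It gives no explicit constant. It does not cover densities that are unbounded at $0$, or whose support is $[0,u]$ with $u<1$.

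The proof of (ii) under (H1) compares the rates at which very small gaps are created and filled, as is done for discrete laws in [5, 10]. The new ingredient is a lower bound on the creation rate, which can be understood as follows. Suppose that many gaps have accumulated at a level $v$ and that few lie just above it. A new gap of size $v+\ell$ can then only be filled by an item in $(v,v+\ell]$, so it lasts a time of order $1/\ell$. Since $\int_0 d\ell/\ell=\infty$, arbitrarily many isolated gaps are present above $v$. Each of them produces very small gaps, and together they produce more than the very small items can fill.

Section 2 introduces three tools. Sections 3 and 4 treat symmetric and non-symmetric densities, Section 5 gives examples, and Section 6 proves the propositions of Section 2.

## 2 Gaps seen from a random time

Let $\tau=\tau_n$ be uniform on $\{0,\dots,n-1\}$ and independent of the items. Given $\tau$ and $X_1,\dots,X_{\tau+s}$, the item $X_{\tau+s+1}$ has law $\mu$. For a uniformly bounded process $(Z_t)$ and fixed $s$,
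$$\mathbb EZ_{\tau+s}=\mathbb EZ_\tau+o(1).\tag{1}$$
Limits and $o(1)$ terms refer to $n\to\infty$, along the subsequence under consideration, with all other parameters fixed.

### 2.1 Visible gaps and holes

The set of *visible gaps* is the finite set $R_t=\{r_t(x):0<x\le1\}$. If $x\le x'\le r_t(x)$, then $i_t(x')=i_t(x)$. It follows that
$$r_t(x)=\min\,(R_t\cap[x,1]).\tag{2}$$
An open interval is a *hole* at time $t$ if it contains no visible gap. If $(a,b)$ is a hole, all items in $(a,r_t(b)]$ go to bin $i_t(b)$. Set
$$S_\varepsilon(t)=\#\{r\in R_t\cap[\varepsilon,1/2]:\ (r-\varepsilon,r)\text{ is a hole}\}.$$

**Proposition 2.1.** *Suppose that $\mathbb EW_n/n\to0$ along a subsequence, and let $0<\varepsilon\le1/2$. Along this subsequence:*

*(i) $\limsup\mathbb P(\varepsilon/2\le Y_{\tau+1}<\varepsilon)\le\mu((0,\varepsilon))$;*

*(ii) if $f_*>0$, then $\limsup\mathbb ES_\varepsilon(\tau)\le2f^*/f_*$.*

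The next result says that a hole produces small gaps with a density bounded below.

**Proposition 2.2.** *Assume (H1). Let $0<a<1/2$, $a<b\le1$ and $\eta=\min(b,1/2)-a$. There is $c_0>0$ with the following property. Suppose that $(a,b)$ is a hole at time $t$, and let $J\subset(0,\eta/2]$ be an interval, possibly depending on the past. With conditional probability at least $c_0|J|$, bin $i_t(b)$ receives at step $t+1$ or $t+2$ an item that leaves it with a gap in $J$.*

### 2.2 Persistent levels

Fix $b\in(0,1]$ and let $A_t$ be the set of bins that precede $i_t(b)$. For Best Fit, $A_t$ consists of the bins with gap below $b$. For First Fit, it is the longest initial segment of such bins. In both cases $A_t$ increases with $t$, and every visible gap below $b$ is the gap of a bin in $A_t$. When $b=1$, $A_t$ is the set of opened bins.

Let $y_m(t)$ be the $m$-th largest gap in $A_t$, with $y_m(t)=0$ if $|A_t|<m$. Then
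$$(a,b)\text{ is a hole at time }t\iff y_1(t)\le a.\tag{3}$$
By a diagonal argument, every subsequence has a further subsequence along which $\mathbb Ey_m(\tau)$ converges for all $m$. We call such a subsequence *regular* for $b$.

**Proposition 2.3.** *Fix a regular subsequence and $\theta,\zeta>0$. There is an integer $L\ge1$ such that the following holds for every $T\ge1$. Set*
$$v=y_{L+T}(\tau),\qquad C_s=\{y_L(\tau+s)\le v+\theta\}.$$
*Then:*

*(i) $y_1(\tau+s)\ge v$ and $\limsup\mathbb P(C_s^c)\le\zeta$ for $0\le s\le T$;*

*(ii) on $C_0$, if one of the items $X_{\tau+1},\dots,X_{\tau+T}$ goes to a bin outside $A_\tau$ whose gap at that moment exceeds $v+\theta$, then this item exceeds $v$.*

We refer to the steps $\tau+1,\dots,\tau+T$ as *the block*. Note that $v$ is known when the block starts. On $C_s$, fewer than $L$ bins of $A_{\tau+s}$ have a gap above $v+\theta$.

## 3 Sublinear waste

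**Theorem 3.1.** *If $f$ is symmetric, then $\mathbb EW_n/n\to0$ for First Fit and for Best Fit.*

### 3.1 Proof of Theorem 3.1

Since $\mathbb EX_1=1/2$ and $W_n\ge0$, it suffices to show that $\limsup\mathbb EB_n/n\le1/2$ along every subsequence that is regular for $b=1$. Apply Proposition 2.3. Among the items of the block, let

* $H$ be the number of large items;
* $\Lambda$ be the number in $(1/2,\,1-v-\theta)$, and $\Sigma$ the number in $(v,1/2)$;
* $Z$ be the number of small items that open a bin, and $Z'$ the number of large items that do not.

The block opens $H-Z'+Z$ bins.

At least $\Lambda-Z'$ bins are opened by a large item with a gap above $v+\theta$. On $C_T$, all but at most $L$ of them receive a second item during the block. That item is small, and on $C_0$ it exceeds $v$. The $Z$ small items that open a bin also exceed $v$, by Proposition 2.3 (i). Hence $Z+\Lambda-Z'-L\le\Sigma$ on $C_0\cap C_T$. As $\Lambda\le H$, we get in all cases
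$$B_{\tau+T}-B_\tau\le H+\Sigma-\Lambda+L+T\,\mathbf 1_{(C_0\cap C_T)^c}.$$
By symmetry, $\mathbb EH=T/2$ and $\mathbb E(\Sigma-\Lambda)\le f^*\theta T$. By (1), the left side has expectation $T\,\mathbb EB_n/n+o(1)$. Therefore
$$\limsup\mathbb EB_n/n\le1/2+f^*\theta+L/T+2\zeta.$$
Let $T\to\infty$, and then $\theta,\zeta\to0$. $\square$

## 4 Linear waste

**Theorem 4.1.** *Assume (H1) or (H2). If $f$ is not symmetric, then for First Fit and for Best Fit*
$$\liminf_{n\to\infty}\mathbb EW_n/n>0.$$

We deduce this from the following description of a packing with little waste.

**Proposition 4.2.** *Assume (H1) or (H2), and suppose that $\mathbb EW_n/n\to0$ along a subsequence. Along this subsequence:*

*(a) among the first $n$ items, the expected numbers of small items that open a bin and of large items that do not are both $o(n)$;*

*(b) if $0<a<b\le1/2$ and $(a,b)$ lies in the support of $\mu$, then the probability that $(a,b)$ is a hole at time $\tau$ tends to $0$.*

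In (a) only the first number needs to be bounded. Indeed, a large item that does not open a bin goes to a bin opened by a small item, and almost surely no bin holds two large items.

### 4.1 Proof of Theorem 4.1

Suppose that $\mathbb EW_n/n\to0$ along a subsequence. Write $X=X_{\tau+1}$ and $r=r_\tau(X)$. Let $\varphi$ be continuous with compact support in $(0,1/2)$, and let $\Phi_t$ be the sum of $\varphi$ over the gaps of all bins at time $t$. Then $\Phi_0=0$, and $|\Phi_n|$ is at most a constant times $W_n$. Thus
$$\mathbb E[\varphi(r-X)-\varphi(r)]=\mathbb E\Phi_n/n\to0.\tag{4}$$

By (a), $\mathbb P(X\text{ is large},\ r\ne1)\to0$. By (b) and (2), $r_\tau(x)\to x$ in probability for every $x<1/2$ in the interior of the support. Since $X$ is independent of the configuration at time $\tau$, the left side of (4) tends to $\mathbb E\varphi(1-X)-\mathbb E\varphi(X)$. Hence
$$\int_0^{1/2}\varphi(x)\,\big(f(1-x)-f(x)\big)\,dx=0$$
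for all such $\varphi$, and $f$ is symmetric. $\square$

### 4.2 Proof of Proposition 4.2 under (H1)

Let $0<a<1/2$, and let either $b=1$ or $a<b\le1/2$. We show that
$$\mathbb P\big((a,b)\text{ is a hole at time }\tau\big)\to0.\tag{5}$$
The case $b\le1/2$ is assertion (b). The case $b=1$ implies (a): an item of size at most $a$ opens a bin only if $(a,1)$ is a hole, and $a$ can be taken arbitrarily close to $1/2$. We treat $b=1$ first, so that **(a) may be used when $b\le1/2$**.

Suppose that (5) fails. Pass to a subsequence that is regular for $b$ and along which the probability in (5) tends to some $p>0$. Set $\eta=\min(b,1/2)-a$.

If $f(0)=0$, apply Proposition 2.2 with $J=[\varepsilon/2,\varepsilon)$. With (1) and Proposition 2.1 (i), it gives $c_0p\,\varepsilon/2\le2\mu((0,\varepsilon))$ for all small $\varepsilon$. This is impossible, since $\mu((0,\varepsilon))/\varepsilon\to0$. From now on $f(0)>0$, so that $f_*>0$. We shall contradict Proposition 2.1 (ii).

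Given integers $K,L,T$, set $v=y_{L+T}(\tau)$ and
$$\ell_k=4^{-k}\eta/2,\qquad J_k=(v+\ell_k,\ v+2\ell_k],\qquad 1\le k\le K.$$
These intervals lie in $(v,v+\eta/4]$. When $v\le a$, they lie below $\min(b,1/2)$.

Say that a bin *arrives in $J_k$* if it is outside $A_\tau$ and, at some time $t\in(\tau,\tau+T]$, it belongs to $A_t$ and has its gap in $J_k$. Let $N_k$ be the number of such bins, or $T$ if there are more than $T$.

*Step 1: arrivals.* We claim that there is $c>0$, depending only on $f,a,b,p$, such that for all $K,L$ and all sufficiently large $T$,
$$\liminf\mathbb E[N_k;\,v\le a]\ge c\,\ell_kT,\qquad1\le k\le K.\tag{6}$$

Let $h$ be the number of $s\in\{0,\dots,T-2\}$ for which $(a,b)$ is a hole at time $\tau+s$. For $T\ge3$ and large $n$, (1) gives $\mathbb Eh\ge pT/2$. By (3) and the first part of Proposition 2.3 (i), which holds for any $L$, $h\ge1$ implies $v\le a$. So at least one of the events
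$$F_1=\{v\le\min(a,\eta/4)\},\qquad F_2=\{\eta/4<v\le a\}$$
satisfies $\mathbb E[h;F_i]\ge pT/4$. Both events are known at time $\tau$.

Suppose first that this holds for $F_1$. On $F_1$ we have $J_k\subset(0,\eta/2]$. By Proposition 2.2, at each time $t$ counted by $h$, bin $i_t(b)$ gets a gap in $J_k$ within two steps with conditional probability at least $c_0\ell_k$. This bin then arrives in $J_k$. Its gap was at least $b$ at time $t$, so it is obtained from at most two values of $t$. Hence $\mathbb E[N_k;F_1]\ge c_0p\,\ell_kT/8$.

Suppose now that $\mathbb E[h;F_2]\ge pT/4$. On $F_2$ we have $J_k\subset Q:=[\eta/4,\,a+\eta/4]$. The set $1-Q$ is a compact subset of $(1/2,1)$, so $f\ge m>0$ on it. There are three cases.

*Case 1: $b=1$.* At a time counted by $h$, every opened bin has gap at most $a$. An item in $1-J_k$ then opens a bin, which arrives in $J_k$. Thus $\mathbb E[N_k;F_2]\ge mp\,\ell_kT/4$.

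*Case 2: $b\le1/2$, Best Fit.* Every item of the block that lies in $1-J_k$ and opens a bin gives an arrival. Since $\mathbb P(F_2)\ge p/4$, assertion (a) yields $\mathbb E[N_k;F_2]\ge mp\,\ell_kT/4-o(1)$.

*Case 3: $b\le1/2$, First Fit.* Here a bin may join $A_t$ long after it is opened. Let $\sigma_t$ be the time at which bin $i_t(b)$ was opened, with $\sigma_t=t+1$ if it is still empty. The sequence $\sigma_t$ is non-decreasing. A bin opened at time $q$ belongs to $A_t$ exactly when $q<\sigma_t$.

A bin opened with a gap below $b$ keeps this gap until it joins $A_t$. Indeed, until then it comes after $i_t(b)$, which has more room. Consequently, on $F_2$,
$$\text{if }\sigma_\tau<q<\sigma_{\tau+T}\text{ and }X_q\in1-J_k\text{ opens a bin, this bin arrives in }J_k.\tag{7}$$

We next show that $\sigma_t$ advances. Let $h'$ be the number of times counted by $h$ at which the next item lies in $(a,b)$, and set $p'=p\,\mu((a,b))/8$. Then $\mathbb E[h';F_2]\ge2p'T$ and $h'\le T$, so
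$$\mathbb P(F_2,\ h'\ge p'T)\ge p'.$$
Each of these $h'$ items goes to the current bin $i_t(b)$, whose opening time is then $\sigma_t$. A bin holds at most $1/a$ of them. Hence $\sigma_{\tau+T}-\sigma_\tau\ge ah'-1$. With $D=\lfloor ap'T/2\rfloor$ and $T$ large, we obtain
$$\mathbb P(F_2,\ \sigma_{\tau+T}>\sigma_\tau+D)\ge p'.\tag{8}$$

Call an index $q$ *good* if the following two conditions hold, and *bad* otherwise:

* every large item among $X_{q+1},\dots,X_{q+D}$ opens a bin;
* for every interval $J\subset Q$ with $|J|\ge\ell_K$, at least $m|J|D/2$ of these items lie in $1-J$.

By the Dvoretzky–Kiefer–Wolfowitz inequality [14], the empirical distribution function of $D$ independent samples is at uniform distance more than $\delta$ from the true one with probability at most $2e^{-2D\delta^2}$. Take $\delta=m\ell_K/4$ and use (a). The expected number of bad indices $q\le n$ is then at most $2ne^{-2D\delta^2}+o(n)$.

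For each $q$, at most $T$ times $t$ satisfy $\sigma_t=q<\sigma_{t+T}$. Since $\sigma_\tau\le n$,
$$\mathbb P(\sigma_\tau\text{ is bad},\ \sigma_{\tau+T}>\sigma_\tau)\le2Te^{-2D\delta^2}+o(1).$$
For large $T$, and then large $n$, this is below $p'/2$. By (7) and (8), with probability at least $p'/2$ the event $F_2$ holds and $N_k\ge m\ell_kD/2$. As $D\ge ap'T/4$ for large $T$, this proves (6).

We now fix the parameters, in this order:
$$K>\frac{16(f^*)^2}{cf_*},\qquad\theta=\frac{\ell_K}2,\qquad\zeta=\min\Big(\frac{c\,\ell_K}8,\ \frac c{8f^*}\Big).$$
Take $L$ from Proposition 2.3, and then $T\ge4L/(c\,\ell_K)$ large enough for (6).

*Step 2: each $J_k$ often contains a visible gap.* Set
$$O_{k,s}=\{v\le a\text{ and }R_{\tau+s}\cap J_k\ne\emptyset\}.$$
Let $U_k$ be the number of $s\in\{0,\dots,T-1\}$ such that $O_{k,s}$ holds and $X_{\tau+s+1}\in(v,v+2\ell_k]$.

Work on $C_0\cap C_T\cap\{v\le a\}$. Fewer than $L$ of the bins that arrive in $J_k$ end the block with a gap above $v+\theta$. Each of the others receives an item while its gap is in $J_k$. That gap is then visible, and the item exceeds $v$ by Proposition 2.3 (ii). So $N_k\le L+U_k$ on this event. Taking expectations and using (6),
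$$c\,\ell_kT\le2\zeta T+L+2f^*\ell_k\sum_{s<T}\mathbb P(O_{k,s})+o(1).$$
Our choices give $2\zeta T+L\le c\,\ell_kT/2$. Therefore
$$\frac1T\sum_{s<T}\mathbb P(O_{k,s}\cap C_s)\ge\frac c{4f^*}-\zeta-o(1)\ge\frac c{8f^*}-o(1).\tag{9}$$
This lower bound is the same for all $k$.

*Step 3: counting holes.* Let $\varepsilon=\ell_K/(2L)$ and work on $O_{k,s}\cap C_s$. The interval $(v+\ell_k/2,\,v+\ell_k]$ lies in $(v+\theta,b)$, so it contains fewer than $L$ visible gaps at time $\tau+s$. It therefore contains a hole of length at least $\varepsilon$.

The first visible gap to the right of this hole lies in $(v+\ell_k/2,\,v+2\ell_k]$, because $J_k$ contains a visible gap. It is counted by $S_\varepsilon(\tau+s)$. Since $2\ell_{k+1}=\ell_k/2$, different values of $k$ give different gaps. Summing (9) over $k$ and using (1),
$$\liminf\mathbb ES_\varepsilon(\tau)\ge\frac{Kc}{8f^*}>\frac{2f^*}{f_*}.$$
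This contradicts Proposition 2.1 (ii) and proves (5). $\square$

### 4.3 Proof of Proposition 4.2 under (H2)

A gap below $\alpha$ is never filled. This gives the following principle.

**(P)** *Let $\kappa>0$ and $d\ge1$. Suppose that, from every configuration in a set $\mathcal S$, some bin acquires a gap in $[\kappa,\alpha)$ within $d$ steps with probability at least $\kappa$. Then the configuration at time $\tau$ lies in $\mathcal S$ with probability tending to $0$.*

Indeed, if $p_n$ is this probability, then $\mathbb EW_n+d\ge\mathbb EW_{n+d}\ge\kappa^2np_n/d$.

If $\alpha+\beta>1$, the items above $1-\alpha$ stay alone in their bins and the waste is linear. So $\alpha+\beta\le1$, and we may set
$$j=\lfloor(1-\alpha)/\beta\rfloor\ge1,\qquad\gamma=\min\Big(\beta,\frac1{j+1}\Big).$$
Then $\alpha\le1-j\beta<\alpha+\beta$, and it follows that $\gamma>\alpha$.

Call a bin *mature* if it holds at least $j$ items. Let $\Gamma_t$ be the largest gap of a mature bin, or $0$ if there is none. An opened bin that is not mature has gap at least $\alpha+\beta$. It is therefore the last bin opened, and all earlier bins have gap below $\beta$. Under either rule, it follows that $X_{t+1}$ goes to a mature bin if and only if $X_{t+1}\le\Gamma_t$.

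*Step 1: for every $\delta>0$, $\mathbb P(\Gamma_\tau\le\gamma-\delta)\to0$.* We may assume that $\gamma-\delta>\alpha$. Set $w=\gamma-\delta/2$ and suppose that $\Gamma_t\le\gamma-\delta$. At most one opened bin has a gap above $\gamma-\delta$. Items in $(\gamma-\delta,w)$ go to that bin as long as its gap is at least $w$. After at most $1/\alpha$ such items, all opened bins have gap at most $w$.

Since $1-j\beta<\alpha+\beta$ and $1-jw>w$, there is $z\in(w,\beta)$ with $1-jz\in(w,\alpha+\beta)$. There is then $z'\in(w,\beta)$ with $1-jz-z'\in(0,\alpha)$. Now $j$ items close to $z$, followed by one close to $z'$, go to a single new bin. They leave a gap in a fixed compact subset of $(0,\alpha)$. The whole sequence has probability bounded below, and (P) applies.

If $\gamma=\beta$, Step 1 gives $\mathbb EB_n=o(n)$, whereas $B_n\ge\alpha n$. So $\gamma=1/(j+1)<\beta$. Step 1 also shows that, in expectation, only $o(n)$ of the first $n$ items are below $\gamma$ and go to a bin that is not yet mature.

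*Step 2: $j=1$.* Let $\delta>0$ be small. All but $o(n)$ of the items in $(\gamma-\delta,\gamma)$ go to mature bins, and a bin holds at most $1/\alpha$ items. So the expected number of bins that become mature with a gap above $\gamma-\delta$ is at least $c_1\delta n-o(n)$, where $c_1>0$ does not depend on $\delta$.

Apart from $o(n)$ exceptions, the first $j$ items of such a bin are all at least $\gamma$. Since $1-j\gamma=\gamma$, they then all lie in $[\gamma,\gamma+\delta)$.

An item entering a non-mature bin has law $\mu$ conditioned on $(\Gamma_t,\beta]$. Given the past, it lies in $[\gamma,\gamma+\delta)$ with probability at most
$$\frac{\mu([\gamma,\gamma+\delta))}{\mu([\gamma+\delta,\beta])}\le c_2\delta.$$
At most $n$ bins are opened, so $c_1\delta\le(c_2\delta)^j$ for all small $\delta$. This forces $j=1$.

*Step 3: conclusion.* We now have $\gamma=1/2$, and the mature bins are the opened ones. The last observation in Step 1 gives (a).

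For (b), suppose that $(a,b)$ is a hole at time $\tau$ and let $r=r_\tau(b)$. If $r\le1/2$, set $\kappa=\min(\alpha,b-a)$. An item in $(r-\kappa,\,r-\kappa/2)$ then leaves a gap in $[\kappa/2,\alpha)$. By (P), this situation has vanishing probability.

If $r>1/2$, an item in $(a,b)$ either opens a bin or goes to a bin opened by a small item. By (a), the bins opened by small items hold $o(n)$ items in expectation. So this situation also has vanishing probability. $\square$

## 5 Illustrations

Let $\mathrm{OPT}_n$ be the least number of bins that can hold $X_1,\dots,X_n$. A rule is *asymptotically optimal* if $\mathbb EB_n/\mathbb E\,\mathrm{OPT}_n\to1$. For every non-increasing density on $(0,1)$, it is known that $\mathbb E\,\mathrm{OPT}_n=n\,\mathbb EX_1+o(n)$ [13, 7]. The only symmetric density of this kind is the constant one. Theorem 4.1 therefore gives the following.

**Corollary 5.1.** *Let $f$ be non-increasing, non-constant and satisfy (H1). Then, for First Fit and for Best Fit,*
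$$\liminf_{n\to\infty}\frac{\mathbb EB_n}{\mathbb E\,\mathrm{OPT}_n}>1.$$

**Perturbations of the uniform law.** Corollary 5.1 applies to $f(x)=1+\delta(1-2x)$ for every $\delta\in(0,1]$, and to exponential laws of any positive rate conditioned on $(0,1)$. An arbitrarily small smooth tilt of the uniform law thus destroys the asymptotic optimality of both rules.

**Beta laws.** Let $f(x)$ be proportional to $x^{p-1}(1-x)^{q-1}$, with $p\ge1$ and $q>0$. The expected waste is sublinear if $p=q$ and linear otherwise.

**Uniform laws on $[\alpha,\beta]$, $\alpha>0$.** The expected waste is sublinear if $\alpha+\beta=1$ and linear otherwise. For example, sizes uniform on $[1/8,3/8]$ can be grouped into pairs of total size just under $1/2$, with $o(n)$ exceptions, and so packed with waste $o(n)$. Both greedy rules nevertheless have linear waste.

**Remark.** Some assumption on $\mu$ is necessary in Theorem 4.1. Items that all have size $1/3$ are packed with bounded waste.

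## 6 Proofs of Propositions 2.1, 2.2 and 2.3

### 6.1 Proof of Proposition 2.1

(i) Consider a step $t\le n$ with $Y_t\in[\varepsilon/2,\varepsilon)$. Either the bin used at that step receives another item by time $n$, and the first such item is below $\varepsilon$, or the bin contributes at least $\varepsilon/2$ to $W_n$. Distinct steps give distinct items in the first case and distinct bins in the second. Hence
$$\#\{t\le n:\ \varepsilon/2\le Y_t<\varepsilon\}\le\#\{t\le n:\ X_t<\varepsilon\}+2W_n/\varepsilon.$$
Take expectations and divide by $n$.

(ii) Let $r$ be counted by $S_\varepsilon(t)$. By (2), an item in $(r-\varepsilon,\,r-\varepsilon/2]$ goes to a bin with gap $r$ and leaves a gap in $[\varepsilon/2,\varepsilon)$. These intervals are disjoint for distinct $r$. Thus
$$\mathbb P(\varepsilon/2\le Y_{\tau+1}<\varepsilon)\ge\tfrac12f_*\varepsilon\ \mathbb ES_\varepsilon(\tau).$$
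The claim follows from (i), since $\mu((0,\varepsilon))\le f^*\varepsilon$. $\square$

### 6.2 Proof of Proposition 2.2

Set $\kappa=\min(a,\eta/2)$, and let $m_0>0$ be the minimum of $f$ on $[a,1-\kappa]$. Let $r=r_t(b)$, so that $r\ge a+\eta$. Every item in $(a,r]$ goes to bin $i_t(b)$.

If $r\le1-\kappa$, then $r-J\subset(a,r]\subset[a,1-\kappa]$. The next item lies in $r-J$ with probability at least $m_0|J|$, and it then leaves a gap in $J$.

If $r>1-\kappa$, the next item lies in $(a,a+\eta/2)$ with probability at least $m_0\eta/2$. It leaves in $i_t(b)$ a gap $r'$ with
$$a+\eta\le1/2\le1-a-\eta<r'<1-a\le1-\kappa.$$
Every item in $(a,r']$ now goes to the same bin. For First Fit, this is because all earlier bins have gap at most $a$. For Best Fit, every other bin has gap at most $a$ or at least $r$. The previous paragraph then applies with $r'$ in place of $r$.

We may take $c_0=\min(m_0,\,m_0^2\eta/2)$. $\square$

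### 6.3 Proof of Proposition 2.3

The limits $e_m=\lim\mathbb Ey_m(\tau)$ are non-increasing in $m$ and converge to some $e_\infty\ge0$. Choose $L$ such that $e_L-e_\infty\le\theta\zeta$.

(i) The block changes the gaps of at most $T$ bins, and $A_t$ increases. Therefore $y_1(\tau+s)\ge y_L(\tau+s)\ge v$ for $0\le s\le T$. By (1), the non-negative variable $y_L(\tau+s)-v$ has expectation
$$e_L-e_{L+T}+o(1)\le\theta\zeta+o(1).$$
Markov's inequality gives $\limsup\mathbb P(C_s^c)\le\zeta$.

(ii) There is nothing to prove if $v=0$. Otherwise, on $C_0$, the $T+1$ bins of $A_\tau$ with ranks $L,\dots,L+T$ have gaps in $[v,v+\theta]$. At least one of them receives no item during the block, so it always has room for an item of size at most $v$. Under First Fit, it precedes every bin outside $A_\tau$. Under Best Fit, it precedes every bin whose gap exceeds $v+\theta$. In both cases, an item of size at most $v$ cannot go to a bin outside $A_\tau$ whose gap exceeds $v+\theta$. $\square$

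## References

[1] S. Albers and M. Mitzenmacher, *Average-case analyses of First Fit and Random Fit bin packing*, Random Structures Algorithms 16 (2000), 240–259.

[2] J. L. Bentley, D. S. Johnson, F. T. Leighton and C. C. McGeoch, *An experimental study of bin packing*, Proc. 21st Allerton Conference (1983), 51–60.

[3] J. L. Bentley, D. S. Johnson, F. T. Leighton, C. C. McGeoch and L. A. McGeoch, *Some unexpected expected behavior results for bin packing*, Proc. 16th ACM STOC (1984), 279–288.

[4] E. G. Coffman, M. R. Garey and D. S. Johnson, *Approximation algorithms for bin packing: a survey*, in Approximation Algorithms for NP-Hard Problems (D. Hochbaum, ed.), PWS, 1996.

[5] E. G. Coffman, D. S. Johnson, P. W. Shor and R. R. Weber, *Markov chains, computer proofs, and average-case analysis of Best Fit bin packing*, Proc. 25th ACM STOC (1993), 412–421.

[6] E. G. Coffman, D. S. Johnson, P. W. Shor and R. R. Weber, *Bin packing with discrete item sizes, Part II: Tight bounds on First Fit*, Random Structures Algorithms 10 (1997), 69–101.

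[7] E. G. Coffman and G. S. Lueker, *Probabilistic Analysis of Packing and Partitioning Algorithms*, Wiley, 1991.

[8] C. Courcoubetis and R. R. Weber, *Necessary and sufficient conditions for stability of a bin-packing system*, J. Appl. Probab. 23 (1986), 989–999.

[9] D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey and R. L. Graham, *Worst-case performance bounds for simple one-dimensional packing algorithms*, SIAM J. Comput. 3 (1974), 299–325.

[10] C. Kenyon and M. Mitzenmacher, *Linear waste of Best Fit bin packing on skewed distributions*, Random Structures Algorithms 20 (2002), 441–464.

[11] C. Kenyon, Y. Rabani and A. Sinclair, *Biased random walks, Lyapunov functions, and stochastic analysis of Best Fit bin packing*, J. Algorithms 27 (1998), 218–235.

[12] F. T. Leighton and P. W. Shor, *Tight bounds for minimax grid matching with applications to the average case analysis of algorithms*, Combinatorica 9 (1989), 161–187.

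[13] R. Loulou, *Probabilistic behaviour of optimal bin-packing solutions*, Oper. Res. Lett. 3 (1984), 129–135.

[14] P. Massart, *The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality*, Ann. Probab. 18 (1990), 1269–1283.

[15] W. T. Rhee, *Optimal bin packing with items of random sizes*, Math. Oper. Res. 13 (1988), 140–151.

[16] W. T. Rhee and M. Talagrand, *On-line bin packing of items of random sizes, II*, SIAM J. Comput. 22 (1993), 1251–1256.

[17] P. W. Shor, *The average-case analysis of some on-line algorithms for bin packing*, Combinatorica 6 (1986), 179–200.
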